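\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[A short proof of the commutant theorem]{A short proof of the commutant
theorem for multiplication operators on Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic mapping into $\C^n$, defined near the closure of a
bounded domain $\Omega\subset\C^n$, whose Jacobian does not vanish identically.
For smooth pseudoconvex $\Omega$, and under two further assumptions, Tikaradze
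identified the commutant of $\{T_f,T_f^*\}$ on the Bergman space $A^2(\Omega)$
with a convolution algebra of locally constant functions. We give a short
elementary proof, valid whenever $\Omega$ is the interior of its closure. Its
main step is the substitution of two Lagrange polynomials into an identity on
the fibres of $f$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded domain, and let $A^2(\Omega)$ be its
Bergman space, formed by the holomorphic functions in $L^2(\Omega,dV)$. We fix a
mapping $f=(f_1,\dots,f_n)$, holomorphic near $\overline\Omega$, whose Jacobian
determinant $J$ is not identically zero on $\Omega$. Multiplication by $f_i$ is
a bounded operator $T_{f_i}$ on $A^2(\Omega)$, and $T_f$ stands for the tuple of
these operators. The problem is to determine the von Neumann algebra
$\{T_f,T_f^*\}'$ of all bounded operators that commute with every $T_{f_i}$ and
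every $T_{f_i}^*$. Its projections give the reducing subspaces of $T_f$.

For a finite Blaschke product on the unit disc the answer is due to Douglas, Sun
and Zheng \cite{DSZ}; see also Guo and Huang \cite{GH}. Xu \cite{Xu} has recently
reproved this case by means of the minimal normal extension.

In several variables the answer was found by Tikaradze. Put
\begin{gather*}
\Sigma=\{z\in\overline\Omega: J(z)=0\},\qquad C=f(\Sigma),\qquad
Z=\Omega\cap f^{-1}(C),\\
\Omega'=\Omega\setminus Z,\qquad
X=\{(z,w)\in\Omega'\times\Omega': f(z)=f(w)\}.
\end{gather*}
Let $W_f$ be the union of the components of $X$ that are covering spaces of
$\Omega'$ under the first projection, and let $\mathcal A(W_f)$ be the
convolution algebra of locally constant functions on $W_f$. Write
$A^\infty(\Omega)$ for the holomorphic functions that are smooth up to the
boundary. Suppose that $\Omega$ is smooth and pseudoconvex, and that for each
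boundary point the functions of $A^\infty(\Omega)$ vanishing there are dense in
$A^2(\Omega)$. Then \cite[Theorem 6.1]{Ti} states that $\{T_f,T_f^*\}'$ is
isomorphic to a subalgebra of $\mathcal A(W_f)$, and to all of $\mathcal A(W_f)$
if some nonzero function of $A^\infty(\Omega)$ vanishes on $Z$. The proof begins
by describing the commutant of $T_f$ alone. That step rests on a Nullstellensatz
for $A^2(\Omega)$, and through it on Kohn's solution of the
$\bar\partial$-problem and Catlin's density theorem.

Huang and Zheng \cite[Theorem 1.3]{HZ} later assumed only that $\Omega$ is the
interior of $\overline\Omega$. They proved that $\{T_f,T_f^*\}'$ is finite
dimensional, with generators attached to the local inverses of $f$ that can be
continued along all curves avoiding an exceptional set. They remark that this
suggests Tikaradze's theorem for all domains with $C^1$ boundary. Their argument
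needs a removability theorem for $Z$, which they derive in \cite[Section 3]{HZ}
from the structure of holomorphic images of analytic sets.

We give a short direct proof that $\{T_f,T_f^*\}'\cong\mathcal A(W_f)$ under the
hypothesis of Huang and Zheng (Theorem \ref{main}). This contains both parts of
Tikaradze's theorem. If $S\in\{T_f,T_f^*\}'$, then the relation
$\langle Sg,h\rangle=\langle g,S^*h\rangle$ holds separately on each generic
fibre of $f$. We take for $g$ and $h$ Lagrange polynomials of a moving fibre,
\emph{counting among the nodes the points that cross $\partial\Omega$}. This
shows at once that $S$ acts on fibres by matrices, that the entries are locally
constant, and that the entries belonging to points which leave $\Omega$ are
zero. No $\bar\partial$-theory, description of the commutant of $T_f$, normal
extension, or continuation along curves is needed. Removability of $Z$ comes
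from a cut-off estimate, because Lipschitz maps preserve finiteness of Hausdorff
measure.

Several ingredients are borrowed. The operators of Section \ref{sec:conv} are
those of \cite{DSZ,Ti}. The Stone--Weierstrass argument of Lemma \ref{fibre},
and the use of the adjoint to make holomorphic coefficients constant, appear in
\cite{Ti}, which follows \cite{DSZ,GH}. Isolating one sheet by a polynomial and
then applying the identity theorem is an idea of Thomson \cite{Th}, also used in
\cite{Ti}. The simplification lies in applying Thomson's device directly to the
fibre identity, so that nothing has to be known about $S$ beforehand.

\section{Removable singularities for the Bergman space}

Let $\mathcal H$ denote $(2n-2)$-dimensional Hausdorff measure; for $n=1$ it is
counting measure. We use one standard fact about analytic sets: \emph{the zero
set of a holomorphic function, not identically zero, on a domain in $\C^n$ has
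locally finite $\mathcal H$-measure} (Lelong \cite{Le}; see also \cite{Ch}). The
next lemma is a case of a theorem of Harvey and Polking \cite{HP}, and we supply
its proof.

\begin{lemma}\label{cutoff}
Let $G\subset\C^n$ be open, and let $E\subset G$ be relatively closed and of
locally finite $\mathcal H$-measure. Then $E$ has zero volume, and every
$u\in A^2(G\setminus E)$ extends holomorphically to $G$.
\end{lemma}

\begin{proof}
The first claim holds because $2n-2<2n$. Let $\psi\in C_c^\infty(G)$. There is a
constant $M$ such that, for every $\epsilon\in(0,1)$, the compact set
$E\cap\operatorname{supp}\psi$ is covered by finitely many open balls
$B(x_k,r_k)$ with $r_k<\epsilon$ and $\sum_k r_k^{2n-2}\le M$. Let
$\chi_k:\C^n\to[0,1]$ be $r_k^{-1}$-Lipschitz, equal to $1$ on $B(x_k,r_k)$ and
to $0$ outside $B(x_k,2r_k)$. Then $\chi=\max_k\chi_k$ has support of volume
$O(\epsilon^2)$, and
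$\int|\nabla\chi|^2\,dV\le\sum_k\int|\nabla\chi_k|^2\,dV=O(1)$. The Lipschitz
function $(1-\chi)\psi$ has compact support in $G\setminus E$, where $u$ is
holomorphic. Hence, for each $j$,
\[
\Big|\int_G u\,\frac{\partial\psi}{\partial\bar z_j}\,dV\Big|
=\Big|\int_G u\,\frac{\partial(\chi\psi)}{\partial\bar z_j}\,dV\Big|
\le O(1)\,\|u\|_{L^2(G\cap\operatorname{supp}\chi)},
\]
which tends to $0$ with $\epsilon$. So $u$ satisfies the Cauchy--Riemann
equations weakly on $G$, and Weyl's lemma gives the extension.
\end{proof}

\begin{cor}\label{removable}
The set $Z$ has zero volume, $A^2(\Omega')=A^2(\Omega)$, and $\Omega'$ is
connected.
\end{cor}

\begin{proof}
The set $\Sigma$ is compact and has finite $\mathcal H$-measure, so the same is
true of its Lipschitz image $C$. On $\Omega\setminus\Sigma$ the mapping $f$ is
locally bi-Lipschitz, so $Z\setminus\Sigma$ has locally finite
$\mathcal H$-measure there. Apply Lemma \ref{cutoff} first to
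$Z\setminus\Sigma$ in $\Omega\setminus\Sigma$, and then to $\Omega\cap\Sigma$ in
$\Omega$. This gives the first two claims. In particular, the characteristic
function of a component of $\Omega'$ extends holomorphically to $\Omega$, and
is therefore identically $1$.
\end{proof}

\section{The geometry of the fibres of $f$}

For $y\in\C^n\setminus C$ put $F_y=\Omega\cap f^{-1}(y)$. This is a subset of
$\Omega'$. We first record how it moves with $y$.

\begin{lemma}\label{sheets}
Let $y_0\in\C^n\setminus C$. Then $\overline\Omega\cap f^{-1}(y_0)$ is a finite
set $\{a_1,\dots,a_N\}$. On every sufficiently small ball
$B\subset\C^n\setminus C$ centred at $y_0$ there are biholomorphic mappings
$\sigma_1,\dots,\sigma_N$ onto disjoint open sets such that
\[
\sigma_j(y_0)=a_j,\qquad f\circ\sigma_j=\mathrm{id},\qquad
\overline\Omega\cap f^{-1}(B)\subset\bigcup_j\sigma_j(B).
\]
The set $B_0=B\setminus f(\partial\Omega)$ is open and dense in $B$.
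\end{lemma}

\begin{proof}
By the inverse function theorem the compact set
$\overline\Omega\cap f^{-1}(y_0)$ is discrete, hence finite, and its points have
disjoint open neighbourhoods $U_j$ on which $f$ is biholomorphic. Take $B$
inside every $f(U_j)$ and disjoint from the compact set
$C\cup f(\overline\Omega\setminus\bigcup_jU_j)$, and let $\sigma_j$ be the
restriction of $(f|_{U_j})^{-1}$ to $B$. The boundary of an open set is closed
and nowhere dense. Hence so is
$B\cap f(\partial\Omega)=\bigcup_j\sigma_j^{-1}(\partial\Omega)$ in $B$.
\end{proof}

Thus the projection $p:X\to\Omega'$, $p(z,w)=z$, is a local homeomorphism with
finite fibres. A \emph{local inverse} on a connected open set $U\subset\Omega'$
is a holomorphic mapping $\rho:U\to\Omega'$ with $f\circ\rho=f$. Its graph is
connected, and it is open and closed in $p^{-1}(U)$. So two such graphs over $U$
are equal or disjoint.

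Call $W\subset X$ a \emph{covering set} if each point of $\Omega'$ has a
connected open neighbourhood $U$ such that $W\cap p^{-1}(U)$ is a union of
graphs of local inverses on $U$. Since $\Omega'$ is connected, for nonempty $W$
this says exactly that $W$ is open and $p:W\to\Omega'$ is a covering map.

\begin{defin}[\cite{Ti}]
$W_f$ is the union of those connected components of $X$ which are covering
sets.
\end{defin}

\begin{lemma}\label{relation}
$W_f$ has finitely many components and is the largest covering set. It is an
equivalence relation on $\Omega'$, and all its classes have the same finite
number $m$ of elements.
\end{lemma}

\begin{proof}
Each component of $W_f$ meets any given fibre of $p$. So there are finitely many
components, and their union $W_f$ is a covering set. Any covering set is open
and closed in $X$, and its components are again covering sets because graphs are
connected. Hence it lies in $W_f$.

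The sets $[z]=\{w:(z,w)\in W_f\}$ all have the same size $m$, the degree of the
covering. The diagonal is a covering set, so $z\in[z]$. Let $a\in\Omega'$.
Suppose $W_f$ consists of the graphs of $\rho_1,\dots,\rho_m$ near $a$, and of
the graphs of $\tau_{i1},\dots,\tau_{im}$ near $\rho_i(a)$. Then the composite
relation $W_f\circ W_f$ consists, near $a$, of the graphs of the
$\tau_{ij}\circ\rho_i$. It is therefore a covering set and lies in $W_f$, which
proves transitivity. Finally, if $w\in[z]$, then $[w]\subset[z]$. Both sets have
$m$ elements, so they coincide, and $z\in[w]$.
\end{proof}

\section{The convolution algebra and its action}\label{sec:conv}

\begin{defin}[\cite{Ti}]
$\mathcal A(W_f)$ is the space of locally constant functions $W_f\to\C$, with
the product and involution
\[
(c\star d)(z,w)=\sum_{t\in[z]}c(z,t)\,d(t,w),\qquad
c^*(z,w)=\overline{c(w,z)}.
\]
\end{defin}

The function $c\star d$ is locally constant, since locally $t$ runs through
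$\rho_1(z),\dots,\rho_m(z)$. Extend $c\in\mathcal A(W_f)$ by zero to $X$, and for
$y\notin C$ let $c_y$ be the matrix $(c(z,w))_{z,w\in F_y}$, acting on
$\ell^2(F_y)$. By Lemma \ref{relation}, $c$ takes finitely many values, and
$c_y$ is block diagonal with one $m\times m$ block for each class in $F_y$.
Therefore
\begin{equation}\label{matrices}
(c\star d)_y=c_yd_y,\qquad (c^*)_y=(c_y)^*,\qquad \|c_y\|\le m\max|c|.
\end{equation}

To a function $g$ on $\Omega'$ we attach the vectors
\[
\widehat g(y)=\big(g(w)/J(w)\big)_{w\in F_y}\in\ell^2(F_y),\qquad y\notin C.
\]
Split $\Omega'$ into countably many Borel sets, each inside an open set where
$f$ is biholomorphic, and change variables on each. The real Jacobian of $f$ is
$|J|^2$ and $Z$ has zero volume, so
\begin{equation}\label{change}
\int_\Omega g\,\overline h\,dV
=\int_{\C^n\setminus C}\langle\widehat g(y),\widehat h(y)\rangle\,dV(y).
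\end{equation}
This holds when $g=h$ is measurable, and also, with absolutely convergent
integrals, when $g,h\in L^2(\Omega)$.

\begin{prop}\label{action}
The formula
\[
(\iota_cg)(z)=\sum_{w\in[z]}c(z,w)\frac{J(z)}{J(w)}\,g(w),
\qquad g\in A^2(\Omega),\ z\in\Omega',
\]
defines an injective $*$-homomorphism
$\iota:\mathcal A(W_f)\to\{T_f,T_f^*\}'$.
\end{prop}

\begin{proof}
The function $\iota_cg$ is holomorphic on $\Omega'$ because $W_f$ is a covering
set, and its definition reads $\widehat{\iota_cg}(y)=c_y\widehat g(y)$. By
\eqref{matrices} and \eqref{change}, its $L^2$-norm is at most
$m\max|c|\,\|g\|$. By Corollary \ref{removable}, $\iota_c$ is then a bounded
operator on $A^2(\Omega)$. The same formulas give
$\iota_{c\star d}=\iota_c\iota_d$ and $\iota_{c^*}=\iota_c^*$. Since $f$ is
constant on each class, both $\iota_c$ and $\iota_{c^*}$ commute with $T_f$.
Hence $\iota_c\in\{T_f,T_f^*\}'$. Every vector of $\ell^2(F_y)$ equals
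$\widehat g(y)$ for some polynomial $g$, so $\iota_c=0$ forces $c=0$.
\end{proof}

\section{The commutant of $\{T_f,T_f^*\}$}

It remains to show that $\iota$ is onto. We start from the following identity.

\begin{lemma}\label{fibre}
Let $S\in\{T_f,T_f^*\}'$. For every $y\notin C\cup f(\partial\Omega)$ and all
$g,h\in A^2(\Omega)$,
\[
\langle\widehat{Sg}(y),\widehat h(y)\rangle
=\langle\widehat g(y),\widehat{S^*h}(y)\rangle .
\]
\end{lemma}

\begin{proof}
Fix $g$ and $h$, and for $y\notin C$ let $\Delta(y)$ be the left side minus the
right side. The function $\Delta$ is integrable and vanishes outside the bounded
set $f(\Omega)$. Both $S$ and $S^*$ commute with $T_f$, so \eqref{change} gives,
for all multi-indices $\alpha,\beta$,
\[
\int_{\C^n\setminus C} y^\alpha\,\overline y^{\,\beta}\,\Delta(y)\,dV(y)
=\langle S(f^\alpha g),f^\beta h\rangle
-\langle f^\alpha g,S^*(f^\beta h)\rangle=0 .
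\]
By the Stone--Weierstrass theorem $\Delta=0$ almost everywhere. If
$y_0\notin C\cup f(\partial\Omega)$, then all the $a_j$ of Lemma \ref{sheets}
lie in $\Omega$, and $F_y=\{\sigma_1(y),\dots,\sigma_N(y)\}$ for $y$ near $y_0$.
So $\Delta$ is continuous near $y_0$, and $\Delta(y_0)=0$.
\end{proof}

Up to now $\Omega$ has been an arbitrary bounded domain. The following
condition, which every smooth domain satisfies, will be used once.

\begin{assumption}\label{fat}
$\Omega$ is the interior of $\overline\Omega$. Equivalently, every neighbourhood
of a point of $\partial\Omega$ meets $\C^n\setminus\overline\Omega$.
\end{assumption}

\begin{theorem}\label{main}
Let $\Omega\subset\C^n$ be a bounded domain satisfying Assumption \ref{fat}. Let
$f$ be a holomorphic mapping from a neighbourhood of $\overline\Omega$ to $\C^n$
whose Jacobian determinant is not identically zero on $\Omega$. Then
$\iota:\mathcal A(W_f)\to\{T_f,T_f^*\}'$ is an isomorphism of $*$-algebras.
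\end{theorem}

\begin{proof}
Let $S\in\{T_f,T_f^*\}'$. By Proposition \ref{action} it suffices to find
$c\in\mathcal A(W_f)$ with $S=\iota_c$.

Fix $a\in\Omega'$ and apply Lemma \ref{sheets} to $y_0=f(a)$. Number the points
so that $a_1=a$, the points $a_1,\dots,a_k$ lie in $\Omega$, and
$a_{k+1},\dots,a_N$ lie on $\partial\Omega$. Choose a linear form $\lambda$ on
$\C^n$ with distinct values at $a_1,\dots,a_N$. Take $B$ so small that
$\sigma_j(B)\subset\Omega'$ for $j\le k$, and that $\lambda$ has distinct values
at $\sigma_1(y),\dots,\sigma_N(y)$ for each $y\in B$. For $y\in B$ and
$1\le j\le N$ define a Lagrange polynomial $L_j^y$, and a functional $e_j^y$ on
$A^2(\Omega)$, by
\begin{align*}
L_j^y(x)&=J(\sigma_j(y))\prod_{i\ne j}
\frac{\lambda(x)-\lambda(\sigma_i(y))}
     {\lambda(\sigma_j(y))-\lambda(\sigma_i(y))},\\
e_j^y(g)&=\begin{cases}
g(\sigma_j(y))/J(\sigma_j(y))&\text{if }\sigma_j(y)\in\Omega,\\
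0&\text{otherwise.}
\end{cases}
\end{align*}
Then $e_i^y(L_j^y)=\delta_{ij}$ whenever $\sigma_i(y)\in\Omega$. Moreover,
$L_j^y$ is a linear combination of the fixed functions
$1,\lambda,\dots,\lambda^{N-1}$ with coefficients holomorphic in $y$. So for
$i\le k$ and every $j$, the functions $y\mapsto e_i^y(SL_j^y)$ and
$y\mapsto e_i^y(S^*L_j^y)$ are holomorphic on all of $B$.

Let $y\in B_0$. Lemma \ref{fibre} with $h=L_1^y$ reads
\begin{equation}\label{row}
e_1^y(Sg)=\sum_{j=1}^N\overline{e_j^y(S^*L_1^y)}\;e_j^y(g),
\qquad g\in A^2(\Omega).
\end{equation}
Taking $g=L_j^y$ we obtain
\begin{equation}\label{key}
e_1^y(SL_j^y)=\overline{e_j^y(S^*L_1^y)},\qquad y\in B_0,\ 1\le j\le N.
\end{equation}
(If $\sigma_j(y)\notin\Omega$, then $e_i^y(L_j^y)=0$ for all $i$, and both sides
are zero.) Denote the left side of \eqref{key} by $c_j(y)$. It is holomorphic on
$B$, and there are two cases.

\begin{itemize}
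\item[(1)] If $j\le k$, the right side is antiholomorphic on $B$. Since $B_0$ is
dense, the two sides agree on $B$. Hence $c_j$ is constant.
\item[(2)] If $j>k$, then $\sigma_j(B)$ is a neighbourhood of
$a_j\in\partial\Omega$. By Assumption \ref{fat} and the density of $B_0$, the
open set $\{y\in B_0:\sigma_j(y)\notin\overline\Omega\}$ is nonempty. The right
side vanishes there. Hence $c_j=0$ on $B$.
\end{itemize}

So \eqref{row} becomes $e_1^y(Sg)=\sum_{j\le k}c_j\,e_j^y(g)$ with constant
coefficients, and by continuity this holds for all $y\in B$. In terms of the
local inverses $\rho_j=\sigma_j\circ f$, $j\le k$, on the neighbourhood
$U=\sigma_1(B)$ of $a$, it says that
\begin{equation}\label{local}
(Sg)(z)=\sum_{j=1}^k c_j\,\frac{J(z)}{J(\rho_j(z))}\,g(\rho_j(z)),
\qquad z\in U,\ g\in A^2(\Omega).
\end{equation}

As $a$ was arbitrary, there is a function $c$ on $X$ with
\[
(Sg)(z)=\sum_{w\in F_{f(z)}}c(z,w)\frac{J(z)}{J(w)}\,g(w),
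\qquad z\in\Omega',\ g\in A^2(\Omega).
\]
It is unique, because polynomials take arbitrary values on a finite set.
Comparison with \eqref{local} shows that $c=c_j$ on the graph of $\rho_j$, and
$c=0$ on the rest of $p^{-1}(U)$. Thus $c$ is locally constant and $\{c\ne0\}$
is a covering set. By Lemma \ref{relation} this set lies in $W_f$. Therefore
$c\in\mathcal A(W_f)$ and $S=\iota_c$.
\end{proof}

The characteristic functions of the components of $W_f$ form a basis of
$\mathcal A(W_f)$, which gives the following.

\begin{cor}
Under Assumption \ref{fat}, the dimension of $\{T_f,T_f^*\}'$ is the number of
connected components of $W_f$.
\end{cor}

For a finite Blaschke product on the unit disc $D$, the mapping
$f:D'\to D\setminus C$ is a covering. Then $W_f=X$, and we recover the dimension
formula of \cite{DSZ}.

Assumption \ref{fat} cannot simply be omitted. Let
$\Omega=D\setminus\{1/2\}$ and $f(z)=z^2$. The component $w=-z$ of $X$ has no
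point over $z=-1/2$, so $W_f$ is the diagonal and $\mathcal A(W_f)=\C$. On the
other hand $A^2(\Omega)=A^2(D)$, so $\{T_f,T_f^*\}'$ contains the nonscalar
unitary operator $g(z)\mapsto g(-z)$.

\end{document}
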